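\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\smallskip}

\newcommand{\lcol}{\textsc{List 3-Coloring}\xspace}
\newcommand{\MWIS}{\textsc{MWIS}\xspace}
\newcommand{\tMWIS}{$(\mathsf{tw}\leq r,\psi)$-\textsc{MWIS}\xspace}
\newcommand{\SF}{\textsc{Square-Free CSP}\xspace}
\newcommand{\tSF}{$(\mathsf{tw}\leq r,\psi)$-\textsc{Square-Free CSP}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
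\newcommand{\tw}{\mathsf{tw}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\pad}{\mathsf{pad}}
\newcommand{\rel}[2]{\langle #1/#2\rangle}

\title{Square-free constraint satisfaction:\\ a quasipolynomial dichotomy for all classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary constraint is \emph{square-free} if no two values of one variable are both compatible with the same two values of the other.
We study an optimization problem over such constraints that contains both \textsc{List 3-Coloring} and the search for a heaviest induced subgraph of bounded treewidth with a given CMSO$_2$ property.

We determine the graph classes on which this problem can be solved in quasipolynomial time.
They are the classes whose $d$-degenerate induced subgraphs have treewidth polynomial in $d$ and $\log n$.
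The algorithm is unconditional, and the converse assumes that \textsc{3-Coloring} needs circuits of size $2^{n^{\Omega(1)}}$.
Every tame class satisfies the condition, which answers a question of Rzążewski.
Unless $\mathsf{FPT}=\mathsf{W[1]}$, the running time on tame classes cannot be made polynomial, already for the correspondence version of \textsc{List 3-Coloring}.
\end{abstract}

\tableofcontents

\section{Introduction}

When two hard problems keep turning out to be tractable in the same graph classes, one expects a common explanation.
A well-known example is the following pair.
In \lcol, every vertex has a list contained in $\{1,2,3\}$, and we look for a proper coloring from the lists.
In \tMWIS, where the integer $r$ and the sentence $\psi$ of counting monadic second-order logic (CMSO$_2$) are fixed, we look for a heaviest vertex set inducing a graph that has treewidth at most $r$ and satisfies $\psi$.
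The latter problem includes \textsc{Max Weight Independent Set} (\MWIS) and \textsc{Feedback Vertex Set}.

Both problems have quasipolynomial-time algorithms in graphs with no long induced path~\cite{GL20,PPR21,GLPPR21}.
They are also both tractable when there are few minimal separators.
A class is called \emph{tame} if the number of minimal separators of its graphs is polynomial in the number $n$ of vertices, and \emph{quasitame} if it is quasipolynomial.

\begin{theorem}[\cite{BT01,FTV15} and \cite{Rz26}, respectively]\label{thm:known}
On every tame class, \tMWIS has a polynomial-time algorithm, and \lcol has an algorithm with running time $n^{\Oh(\log^5 n)}$.
\end{theorem}

The first algorithm is a dynamic program over potential maximal cliques, and the second is a branching procedure.
This difference led Rzążewski to the following question.

\begin{question}[\cite{Rz26}]\label{q:common}
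Do \tMWIS and \lcol have a natural common generalization that is solvable in polynomial or quasipolynomial time on all tame classes?
\end{question}

There is a parallel question about graphs.
Czyżewska, Masařík, Pilipczuk, and Rzążewski~\cite{CMPR26} showed that balanced separators dominated by few vertices do not guarantee tractability.
In the context of excluded planar induced minors, they asked which structural property governs the complexity of \MWIS and \lcol.

We answer Question~\ref{q:common}, and we identify all graph classes on which our common generalization is solvable in quasipolynomial time.

\paragraph{The problem.}
An instance of \tSF consists of a graph $G$, a finite \emph{domain} $\dom(v)$ for each vertex $v$, a rational weight for each pair $(v,a)$ with $a\in\dom(v)$, and a set of \emph{compatible} pairs in $\dom(u)\times\dom(v)$ for each edge $uv$.
Domains may contain a special value $*$; all other values are \emph{ordinary}.
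On every edge $uv$ we require the following.
\begin{enumerate}[({C}1)]
\item There are no ordinary values $a\neq a'$ of $u$ and $b\neq b'$ of $v$ such that all four pairs in $\{a,a'\}\times\{b,b'\}$ are compatible.
\item The value $*$ at either endpoint is compatible with $*$, and with at most one ordinary value, at the other endpoint.
\end{enumerate}
A \emph{solution} gives each vertex a value from its domain so that the values on every edge are compatible, and the vertices with value $*$ induce a graph that has treewidth at most $r$ and satisfies $\psi$.
The task is to find a solution of maximum weight, or to report that none exists.
The special case in which no domain contains $*$, and $\psi$ is always true, is called \SF.

Taking $\dom(v)=\{0,*\}$ with all pairs compatible gives \tMWIS.
Taking the lists as domains, with distinct colors compatible, gives \lcol, even with costs.
Other special cases are weighted \textsc{2-SAT} with primal graph $G$, \textsc{Independent Feedback Vertex Set}, and minimum-cost list homomorphism to any graph in which no two vertices have two common neighbors.
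This last condition on the target appears in~\cite{GORSSS19}, and it is the origin of (C1).
Condition (C1) cannot be dropped: a square lets us make an edge irrelevant, and then \MWIS in arbitrary graphs can be encoded on complete graphs.

\paragraph{The results.}
Let $\tw_d(G)$ be the largest treewidth of a $d$-degenerate induced subgraph of $G$.
We call a class $\cG$ \emph{narrow} if there is a constant $c$ such that
\[
\tw_d(G)\leq (d+\log n)^c \qquad\text{for all $d\geq1$ and all $G\in\cG$ with $n\geq2$ vertices.}
\]
As we allow arbitrary classes, our lower bound uses a nonuniform assumption.
It is much weaker than a single-exponential lower bound.
\begin{quote}
(H)\quad For some $\varepsilon>0$ and all large $\ell$, every Boolean circuit that decides $3$-colorability of $\ell$-vertex graphs has size at least $2^{\ell^\varepsilon}$.
\end{quote}

\begin{theorem}\label{thm:main}
Let $\cG$ be any class of graphs.
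\begin{enumerate}
\item If $\cG$ is narrow, then for all $r$ and $\psi$, \tSF can be solved in quasipolynomial time on $\cG$.
\item If $\cG$ is not narrow and (H) holds, then no quasipolynomial-time algorithm decides whether an instance of \SF on a graph from $\cG$ has a solution.
\end{enumerate}
\end{theorem}

Thus, to obtain an exact algorithm for \lcol in a dense class, it suffices to bound the treewidth of its sparse induced subgraphs.
Such bounds are known for graphs with no long induced cycle~\cite{GLPPR21}, and they are immediate for classes of polylogarithmic tree-independence number.
An, Oh, and Xue~\cite{AOX24} proved that outerstring graphs satisfy $\tw_d(G)=\Oh(d\log n)$, and deduced an algorithm for \lcol with running time $2^{\Oh(\sqrt n\log^2 n)}$.
Theorem~\ref{thm:main} improves this to quasipolynomial time, and needs no geometric representation.
For tame classes we prove the required bound ourselves, which answers Question~\ref{q:common}.

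\begin{theorem}\label{thm:tame}
Every quasitame class is narrow.
Hence \tSF can be solved in quasipolynomial time on every quasitame class.
\end{theorem}

For \lcol on tame classes, our exponent is larger than the one in Theorem~\ref{thm:known}, and we do not settle whether polynomial time is possible.
However, we rule out polynomial time for a close relative.
In \textsc{Correspondence List 3-Coloring} (cf.~\cite{DP18}), each edge carries its own perfect matching between the colors $1,2,3$ at its two endpoints, and the matched pairs are forbidden.
This is again a special case of \SF.

\begin{theorem}\label{thm:notpoly}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, \textsc{Correspondence List 3-Coloring} cannot be solved in polynomial time on $n$-vertex graphs with at most $n$ minimal separators.
\end{theorem}

Theorem~\ref{thm:main} is in the spirit of the classifications of unrestricted binary constraints by Grohe~\cite{Grohe07} and Marx~\cite{Marx10}, where the relevant parameter is the treewidth of the whole graph.
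Our sampling of paths from a flow follows~\cite{GM09,Marx10}.
For induced subgraphs and induced minors, the alternative between rounding a fractional separator and sampling a flow was used in~\cite{KL24,CEL25,CCEL26,BC26} to obtain separator theorems, bounds on the tree-independence number, and approximation schemes.
The new difficulty here is that we must recover an unknown solution exactly, on a separator that may contain a huge independent set.

\paragraph{Technical overview.}
Fix a solution $\sigma$, and ignore the value $*$ for now.
We show that on some balanced separator, $\sigma$ can be reconstructed from a certificate of polylogarithmic size.
The algorithm tries all certificates and recurses.

A \emph{decoy} of a vertex $u$ is a value $a\neq\sigma(u)$.
For a neighbor $v$ of $u$ there are two possibilities.
If $\sigma(v)$ is incompatible with $a$, then knowing $\sigma(v)$ refutes the decoy.
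Otherwise, by (C1), $\sigma(v)$ is the only value compatible with both $\sigma(u)$ and $a$, so this pair casts a correct \emph{vote} for the value of $v$.
A vertex is recovered if all its decoys are refuted, or if it gets many correct votes and few wrong ones.

We route a flow between all pairs of vertices along shortest paths, and let each vertex choose decoys that are hard to refute.
A vertex is made long if it is easy to recover from a random sample of the flow.
The flow and the lengths depend on each other, so we obtain them from Brouwer's theorem rather than from a linear program.
If no cluster of small diameter contains most vertices, then a random partition of the metric gives the separator and its certificate.
Otherwise most pairs are routed, and every vertex on the flow sees little flow on its longer neighbors.
A sample of the paths then induces a sparse graph of large treewidth.

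For the lower bound we use the same kind of flow to embed a grid in $G$, so that every vertex of $G$ stores few grid vertices, and the sets stored at adjacent vertices are nested.
Agreement between assignments on nested sets is a square-free constraint.

\section{Preliminaries}

Logarithms have base $2$.
Constants hidden in the $\Oh$-notation may depend on $r$ and $\psi$.

\paragraph{Graph theory.}
Graphs are finite and simple, and $N(\cdot)$ and $N[\cdot]$ denote open and closed neighborhoods.
A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$.
Such a graph has an orientation with outdegrees at most $d$.
Conversely, a graph with such an orientation is $2d$-degenerate.
Graphs of treewidth at most $r$ are $r$-degenerate.
By the existence of expanders, there are cubic graphs with $m$ edges and treewidth $\Omega(m)$ for all large $m$ divisible by $3$; see~\cite{GM09}.

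\paragraph{Assignments.}
We write $M$ for an upper bound on the size of an instance, so $M\geq n+\sum_v|\dom(v)|$.
An assignment of values to some of the vertices is \emph{consistent} if the values are compatible on every edge with both endpoints assigned.

\paragraph{Separators.}
A set $Z$ is a \emph{balanced separator} of $G$ if no component of $G-Z$ has more than $|V(G)|/2$ vertices.
A set $S$ is a \emph{minimal separator} if $G-S$ has two components $A,B$ with $N(A)=N(B)=S$.
The number $\mu(G)$ of minimal separators does not increase when passing to an induced subgraph.

\begin{theorem}[Dvořák, Norin~\cite{DN19}]\label{thm:dn}
If every induced subgraph of $G$ has a balanced separator of size at most $a$, then $\tw(G)=\Oh(a)$.
\end{theorem}

\begin{lemma}[Gartland, Lokshtanov~\cite{GL23}; see {\cite[Lemma~2.2]{Rz26}}]\label{lem:dominated}
If $\mu(G)<2^k$ for an integer $k\geq1$, then $G$ has a balanced separator of the form $N[D]$ with $|D|\leq 2k$.
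\end{lemma}

\paragraph{Equilibria and random partitions.}
The first statement below follows by applying Brouwer's theorem to the map that sends $\xi$ to the point of $\mathcal K$ nearest to $\xi+\Phi(\xi)$.

\begin{lemma}[Hartman, Stampacchia~\cite{HS66}]\label{lem:vi}
Let $\mathcal K\subseteq\mathbb R^m$ be nonempty, compact, and convex, and let $\Phi\colon\mathcal K\to\mathbb R^m$ be continuous.
Then some $\xi\in\mathcal K$ satisfies $\Phi(\xi)\cdot(\xi'-\xi)\leq0$ for all $\xi'\in\mathcal K$.
\end{lemma}

\begin{theorem}[\cite{Bartal96,CKR05,FRT04}]\label{thm:padded}
Every metric space with $n\geq2$ points has a random partition into parts of diameter at most $1/2$ such that, for each point $v$ and each $\theta>0$, the closed ball of radius $\theta$ around $v$ meets more than one part with probability $\Oh(\theta\log n)$.
\end{theorem}

\section{Describing a solution on a separator}\label{sec:cert}

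Throughout this section we fix an instance of size at most $M$ whose graph $G$ has $n\geq2$ vertices.
We also fix a consistent assignment $\sigma$ of all vertices such that $X=\sigma^{-1}(*)$ induces an $r$-degenerate graph.
Let $K=\lceil\kappa\log M\rceil$, where $\kappa$ is a sufficiently large constant depending on $r$.

A \emph{certificate} consists of a set of \emph{listed} vertices, each with a value, and a multiset of triples $(u,a,a')$, where $a\neq a'$ are values of $u$ and $a$ is ordinary.
Its \emph{size} is the number of listed vertices plus the number of triples.
At each neighbor $v$ of $u$, the triple $(u,a,a')$ \emph{votes} for the ordinary value of $v$ that is compatible with both $a$ and $a'$, if there is one.
By (C1) and (C2), there is at most one such value.

The \emph{decoding} of a certificate is the partial assignment computed, in polynomial time, as follows.
\begin{enumerate}[({D}1)]
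\item Every listed vertex receives its listed value.
\item If exactly one value of an unlisted vertex has at least $2K$ votes, then the vertex receives this value.
\item Call a value of an unassigned vertex $v$ \emph{refuted} if it is incompatible with the value of an assigned neighbor, or if it is $*$ and more than $2r$ neighbors of $v$ are listed with $*$.
As long as some unassigned vertex has exactly one unrefuted value, and this value is ordinary, assign it to the first such vertex.
\end{enumerate}
Note that only listed vertices can receive $*$.
The goal of this section is the following theorem.

\begin{theorem}\label{thm:cert}
Let $t,w\geq1$ be integers such that $\tw_{60(t+r)}(G)\leq w$.
Then there is a certificate of size $\Oh(t\,n^{1/t}\,w\log^3M)$ whose decoding is the restriction of $\sigma$ to a balanced separator of $G$.
\end{theorem}

We first describe the obstruction, which is a certain kind of flow.
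Then we construct an equilibrium, and finally we turn it into a certificate.

\subsection{Light flows}

Let $x\colon V(G)\to[1/n,2]$ assign \emph{lengths} to the vertices.
The length of a path is the sum of the lengths of its vertices.
Define
\[
\Up(v)=\{v\}\cup\{u\in N(v)\setminus X : x(u)\geq x(v)/2\}.
\]
Suppose that we also have a nonempty set $U\subseteq V(G)$ and, for each $(a,b)\in U^2$, a probability distribution $\pi_{ab}$ on shortest $a$-$b$-paths.
A vertex is \emph{used} if it lies on a path in the support of one of these distributions.
Let $P$ be the random path obtained by choosing $(a,b)\in U^2$ uniformly and then sampling from $\pi_{ab}$.
We call $(x,U,\pi)$ an \emph{$X$-light flow of value $s$} if every used vertex $v$ satisfies the following.
\begin{enumerate}[({L}1)]
\item The path $P$ meets $\Up(v)$ with probability at most $1/s$.
\item If $v\notin X$, then $v$ has at most $2r+1$ neighbors $z\in X$ with $x(z)\geq x(v)$.
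\end{enumerate}
For $X=\emptyset$ we simply speak of a \emph{light flow}; this notion depends only on the graph.

Let $F$ be a graph with all degrees between $1$ and $4$.
To \emph{sample $F$} from the flow, choose $h(i)\in U$ uniformly and independently for all $i\in V(F)$.
Then, independently for each edge $e=ij$ (with a fixed order of endpoints), choose a path $P_e$ from $\pi_{h(i)h(j)}$.
Let $S$ be the set of all vertices on these paths.
Each $P_e$ is distributed as $P$, and is independent of the collection of all $P_{e'}$ with $e'$ disjoint from $e$.

\begin{lemma}\label{lem:sample}
Suppose that $F$ has $m$ edges and is sampled from an $X$-light flow of value $s\geq m(4n)^{1/t}$, where $t\geq1$ is an integer.
With probability at least $3/4$, all of the following hold:
\begin{enumerate}
\item $|\Up(v)\cap S|<28t$ for every $v\in S$,
\item $G[S]$ is $60(t+r)$-degenerate, and
\item $\tw(F)<14t\,(\tw(G[S])+1)$.
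\end{enumerate}
\end{lemma}
\begin{proof}
Any $7t$ edges of $F$ include $t$ pairwise disjoint ones.
So for a used vertex $v$, the probability that $\Up(v)$ meets $P_e$ for at least $7t$ edges $e$ is at most $(m/s)^t\leq 1/(4n)$.
With probability at least $3/4$ this happens for no $v$, and we assume so.

A shortest path has at most four vertices in $\Up(v)$.
If it contains $v$, this holds because the path is induced.
Otherwise, if there were five, the part strictly between the first and the last of them would have length at least $3x(v)/2$, and could be replaced by $v$.
This proves the first statement.

Orient $G[X]$ with outdegrees at most $r$, and orient every other edge towards its longer endpoint, breaking ties arbitrarily.
In $G[S]$, a vertex has fewer than $28t$ outneighbors outside $X$ and, using (L2), at most $2r+1$ in $X$.
This proves the second statement.

Finally, take a tree decomposition of $G[S]$, and replace each bag by the set of endpoints of the edges $e$ for which $P_e$ meets the bag.
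For each $i\in V(F)$, the paths $P_e$ with $i\in e$ have a connected union, so the result is a tree decomposition of $F$.
Every vertex lies on fewer than $7t$ paths, which gives the third statement.
\end{proof}

\subsection{An equilibrium}

Fix parameters $s,\beta\geq1$.
The algorithm only needs $\beta=1$; other values are used in the lower bound.
A \emph{decoy} of a vertex $v\notin X$ is a value in $\dom(v)\setminus\{\sigma(v)\}$.
For a decoy $a$ of $v$, let $\Ex(v,a)$ be the set of all $z\in N(v)\setminus X$ such that $\sigma(z)$ is incompatible with $a$.
We introduce the following variables:
\begin{itemize}
\item a length $x(v)\in[1/n,2]$ for each vertex $v$,
\item a \emph{price} $p(z)\in[0,2]$ for each $z\notin X$,
\item a distribution $\lambda(v,\cdot)$ on the decoys of $v$, for each $v\notin X$ that has a decoy, and
\item for each $(a,b)\in V(G)^2$, a distribution $\pi_{ab}$ on the $a$-$b$-paths and one extra option, ``no path''.
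\end{itemize}
Write $\rel uv=\min\{1,x(u)/x(v)\}$, and define
\begin{align*}
f(v)&=\frac{250s}{n^2}\sum_{(a,b)\in V(G)^2}\ \Pr_{P\sim\pi_{ab}}[v\in P], &
W(z)&=\sum_{(v,a):\,z\in\Ex(v,a)}f(v)\lambda(v,a),\\
A(v)&=\sum_{u\in N(v)\setminus X}f(u)\rel uv, &
B(v)&=\sum_{z\in N(v)\cap X}\rel zv,\\
E(v,a)&=\max\Big\{\sum_{z\in\Ex(v,a)}p(z),\ \max_{z\in\Ex(v,a)}\frac{x(z)}2\Big\}, &
E(v)&=\min_{a\text{ decoy of }v}E(v,a).
\end{align*}
We set $E(v,a)=0$ if $\Ex(v,a)=\emptyset$, and $E(v)=3$ if $v$ has no decoy.
Informally, $A(v)$ measures the supply of votes at $v$, and $W(v)$ the supply of wrong votes.
The quantities $B(v)$ and $E(v)$ measure how easily $v$ is recovered by (D3).
Finally, let
\begin{align*}
g(v)&=\max\{\beta f(v)-1,\ A(v)-30,\ B(v)-(2r+1),\ E(v)-x(v)\} &&\text{for }v\notin X,\\
g(v)&=\max\{\beta f(v)-1,\ A(v)-1\} &&\text{for }v\in X,
\end{align*}
and let $y(v)=1/n+p(v)+\beta f(v)x(v)$ for $v\notin X$, and $y(v)=x(v)$ for $v\in X$.

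\begin{lemma}\label{lem:eq}
The variables can be chosen so that the following hold.
\begin{enumerate}[({E}1)]
\item Each $\pi_{ab}$ is supported on options of minimum length, where ``no path'' has length $1$.
\item If $x(v)>1/n$, then $g(v)\geq0$. If $x(v)<2$, and in particular if $f(v)>0$, then $g(v)\leq0$.
\item $W(z)\leq1$ for every $z\notin X$.
\item $\sum_v y(v)=\Oh(\beta s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variables range over a product of intervals and simplices.
We apply Lemma~\ref{lem:vi} to the following continuous map $\Phi$.
Its coordinate at $x(v)$ is $g(v)$, at $p(z)$ it is $W(z)-1$, and at $\lambda(v,a)$ it is $-E(v,a)$.
Its coordinate at an option of $\pi_{ab}$ is minus the length of this option.

Varying one factor of the product at a time, we obtain (E1) and (E2); note that $f(v)>0$ implies $x(v)\leq1$ by (E1).
In the same way, $\lambda(v,a)>0$ implies $E(v,a)=E(v)$, while $p(z)>0$ implies $W(z)\geq1$, and $p(z)<2$ implies $W(z)\leq1$.
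Consequently, whenever $f(v)\lambda(v,a)>0$, we have
\begin{equation}\label{eq:price}
\sum_{z\in\Ex(v,a)}p(z)\leq E(v)\leq x(v)\leq1.
\end{equation}
So $W(z)>0$ implies $p(z)<2$, and (E3) follows.

By (E1), we have $\sum_vf(v)x(v)\leq250s$.
By \eqref{eq:price},
\[
\sum_{z\notin X}p(z)\leq\sum_{z\notin X}p(z)W(z)\leq\sum_{v}f(v)x(v)\leq 250s.
\]
If $z\in X$ and $x(z)>1/n$, then $1\leq\beta f(z)+A(z)$ by (E2).
Multiply this by $x(z)$, use $x(z)\rel uz=x(u)\rel zu$, and sum over $z$ to get
\[
\sum_{z\in X}x(z)\leq1+\beta\sum_{z\in X}f(z)x(z)+\sum_{u\notin X}f(u)x(u)B(u).
\]
Since $B(u)\leq2r+1$ whenever $u\notin X$ and $f(u)>0$, this proves (E4).
\end{proof}

From now on the variables are as in Lemma~\ref{lem:eq}.

\begin{lemma}\label{lem:pad}
Suppose that $G$ has no $X$-light flow of value $s$.
Then there is a function $\pad\colon V(G)\to(0,1]$ with the following properties, where $Z=\{v:\pad(v)\leq4x(v)\}$ and $\gamma(v)=\min\{1,x(v)/\pad(v)\}$.
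\begin{enumerate}[({P}1)]
\item $Z$ is a balanced separator of $G$.
\item $\sum_v y(v)/\pad(v)=\Oh(\beta s\log^2n)$.
\item If $v\in Z$ and $u\in N(v)$, then $\pad(u)\leq5x(v)+x(u)$ and $\gamma(u)\geq\rel uv/6$.
\item If $v\notin Z$ and $u\in N(v)$, then $\gamma(u)\leq\rel uv$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each edge $uv$ the weight $x(u)+x(v)$, and let $\rho$ be the minimum of $1$ and the resulting distance.
This is a metric in which distinct points are at distance at least $2/n$.

\begin{claim}\label{cl:diam}
Every set $U$ of $\rho$-diameter at most $1/2$ has at most $n/2$ vertices.
\end{claim}
\begin{claimproof}
Suppose that $|U|>n/2$, so in particular $|U|\geq2$.
Any $a,b\in U$, equal or not, are joined by a path of length at most $1/2$.
By (E1), $\pi_{ab}$ is supported on shortest paths.
Let $v$ be used in $(x,U,\pi)$.
Then $f(v)>0$, so $g(v)\leq0$, which gives (L2).
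Moreover, the random path meets $\Up(v)$ with probability at most
\[
\frac{n^2}{|U|^2}\cdot\frac1{250s}\sum_{u\in\Up(v)}f(u)\leq\frac{4\,(f(v)+2A(v))}{250s}\leq\frac{244}{250s}.
\]
Thus we have an $X$-light flow of value $s$, a contradiction.
\end{claimproof}

Take the random partition from Theorem~\ref{thm:padded}.
Let $\pad(v)$ be the $\rho$-distance from $v$ to the nearest vertex of another part; such a part exists by Claim~\ref{cl:diam}.
Then $2/n\leq\pad(v)\leq1$ and $\Pr[\pad(v)\leq\theta]=\Oh(\theta\log n)$.
Summing over the $\Oh(\log n)$ dyadic ranges of $\pad(v)$ shows that the expectation of $1/\pad(v)$ is $\Oh(\log^2n)$.
By (E4), we can fix a partition that satisfies (P2).

If an edge $uv$ joins two parts and $x(u)\leq x(v)$, then $\pad(v)\leq2x(v)$, so $v\in Z$.
Hence each component of $G-Z$ lies in one part, and (P1) follows from Claim~\ref{cl:diam}.

For every edge $uv$ we have $|\pad(u)-\pad(v)|\leq x(u)+x(v)$.
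If $v\in Z$, then $\pad(u)\leq5x(v)+x(u)\leq6\max\{x(u),x(v)\}$, which gives (P3).
Property (P4) is trivial if $x(u)\geq x(v)$.
Otherwise it follows from $\pad(u)>4x(v)-2x(v)$.
\end{proof}

\subsection{From the equilibrium to a certificate}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Choose a cubic graph with $m=\Oh(t\cdot w)$ edges and treewidth at least $14t(w+1)$, and put $s=m(4n)^{1/t}$.
By Lemma~\ref{lem:sample}, $G$ has no $X$-light flow of value $s$.
Apply Lemmas~\ref{lem:eq} and~\ref{lem:pad} with $\beta=1$.

We make the following independent random choices.
Each vertex $v$ is put in a set $Y$ with probability $\min\{1,Ky(v)/\pad(v)\}$.
For each $u\notin X$ and each decoy $a$ of $u$, we take a Poisson number of copies of the triple $(u,\sigma(u),a)$, with mean $Kf(u)\lambda(u,a)\gamma(u)$.
By (P2) and Markov's inequality, with probability at least $1/2$ we choose $\Oh(Ks\log^2n)$ vertices and triples in total.
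As $K\geq4$,
\begin{equation}\label{eq:listed}
\text{$Y$ contains every $v\in Z$ such that $v\in X$, or $x(v)=1/n$, or $f(v)\geq1$.}
\end{equation}

\begin{claim}\label{cl:good}
With probability greater than $1/2$, all of the following hold.
\begin{enumerate}[(a)]
\item At each $v\notin X\cap Z$, there are fewer than $2K$ votes for values other than $\sigma(v)$.
\item At each $v\in Z\setminus X$ with $A(v)\geq30$, there are at least $2K$ votes for $\sigma(v)$.
\item Each $v\in Z\setminus X$ with $B(v)\geq2r+1$ has more than $2r$ neighbors in $X\cap Y$.
\item If $v\in Z\setminus X$ has a decoy $a$ with $E(v,a)\geq x(v)$, and $x(z)<2x(v)$ for all $z\in\Ex(v,a)$, then $\Ex(v,a)$ meets $Y$.
\end{enumerate}
\end{claim}
\begin{claimproof}
There are $\Oh(M)$ individual requirements and $\kappa$ is large, so it suffices to show that each fails with probability $e^{-\Omega(K)}$.
We use the standard tail bounds for Poisson variables and for sums of independent indicators.

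For (a), first let $v\notin X$.
A triple $(u,\sigma(u),a)$ with $u\in N(v)$ votes for $\sigma(v)$ unless $v\in\Ex(u,a)$.
The number of these exceptional triples has mean at most $KW(v)\leq K$.
Now let $v\in X\setminus Z$.
Then $x(v)<1/4$, so $A(v)\leq1$ by (E2).
By (P4), the number of all triples at neighbors of $v$ has mean at most $KA(v)\leq K$.

For (b), by (P3), the number of triples at neighbors of $v$ has mean at least $KA(v)/6\geq5K$.
Here we use that every $u\notin X$ with $f(u)>0$ has a decoy, by (E2).
Without the exceptional triples, the mean is still at least $4K$.

For (c), by (P3), each $z\in N(v)\cap X$ belongs to $Y$ with probability at least $\min\{1,K\rel zv/6\}$.
If this minimum is $1$ for more than $2r$ vertices $z$, we are done.
Otherwise the remaining vertices contribute at least $1$ to $B(v)$, so the expected number of them in $Y$ is at least $K/6$, which is much larger than $2r$.

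For (d), the prices in $\Ex(v,a)$ sum to at least $x(v)$.
By (P3), each $z\in\Ex(v,a)$ has $\pad(z)\leq7x(v)$.
So $Y$ misses $\Ex(v,a)$ with probability at most $e^{-K/7}$.
\end{claimproof}

Fix an outcome that satisfies the size bound and Claim~\ref{cl:good}.
As long as some vertex of $X\setminus Y$ has more than $2r$ neighbors in $X\cap Y$, add it to $Y$.
If $j$ vertices are added to an initial set of size $j_0$, then counting edges of $G[X\cap Y]$ gives $(2r+1)j\leq r(j_0+j)$, so $j\leq j_0$.
The certificate lists the vertices of $Y$ with their values in $\sigma$, and contains the chosen triples.
Its size is $\Oh(Ks\log^2n)=\Oh(t\,n^{1/t}\,w\log^3M)$.

\medskip\noindent\textbf{The decoding agrees with $\sigma$.}
This is clear for (D1).
For (D2) it follows from (a), because $X\cap Z\subseteq Y$.
In (D3), the value $\sigma(v)$ is never refuted, since $\sigma$ is consistent and no vertex of $X\setminus Y$ has more than $2r$ neighbors in $X\cap Y$.

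\medskip\noindent\textbf{The decoding assigns all of $Z$.}
Suppose not, and let $v$ be an unassigned vertex of $Z$ of maximum length.
By \eqref{eq:listed}, we have $v\notin X$, $f(v)<1$, and $x(v)>1/n$.
So $g(v)\geq0$, and there are three cases.

If $A(v)\geq30$, then $v$ is assigned in (D2), by (a) and (b).
If $B(v)\geq2r+1$, then by (c) the value $*$ is refuted at $v$, and by (C2) so is every ordinary value other than $\sigma(v)$.
Hence (D3) assigns $v$.

Finally, suppose that $E(v)\geq x(v)$, and consider a decoy $a$ of $v$.
If some $z\in\Ex(v,a)$ has $x(z)\geq2x(v)$, then $\pad(z)\leq5x(v)+x(z)\leq4x(z)$ by (P3).
So $z\in Z$, and $z$ is assigned by the choice of $v$.
Otherwise $\Ex(v,a)$ contains a listed vertex, by (d).
In both cases $a$ is refuted, so again (D3) assigns $v$.

Each case gives a contradiction.
Thus the assigned vertices include $Z$, and by (P1) they form a balanced separator.
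\end{proof}

\section{Proof of the main theorem}

\subsection{The algorithm}

We prove the following quantitative statement.

\begin{theorem}\label{thm:algo}
Fix $r$ and $\psi$.
Given an instance of \tSF of size $M$ on an $n$-vertex graph $G$, and integers $t,w\geq1$ with $\tw_{60(t+r)}(G)\leq w$, one can solve the instance in time $M^{\Oh(t\,n^{1/t}\,w\log^4M)}$.
\end{theorem}

For $t=\lceil\log n\rceil$ the running time is $M^{\Oh(w\log^5M)}$, and in a narrow class we may take $w=\log^{\Oh(1)}n$.
So Theorem~\ref{thm:algo} implies the first part of Theorem~\ref{thm:main}.

It remains to deal with $\psi$.
For this we use protrusion replacement in the style of~\cite{BFLPST16}; see~\cite{LPR26} for a related treatment of large boundaries.
Call a graph \emph{good} if it has treewidth at most $r$ and satisfies $\psi$.
This is a CMSO$_2$ property, as treewidth at most $r$ is characterized by finitely many excluded minors.
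Two graphs $H,H'$ containing a vertex set $B$ are \emph{$B$-equivalent} if, for every graph $H''$ that shares exactly the vertices of $B$ with each of them, $H\cup H''$ is good if and only if $H'\cup H''$ is good.
By Courcelle's theory~\cite{Courcelle90}, for $B$ of bounded size there are finitely many \emph{types} such that graphs of the same type are $B$-equivalent, and the type of a graph of bounded treewidth can be computed in polynomial time.

\begin{lemma}\label{lem:signature}
Given a graph $H$ of treewidth at most $r$ and a set $B\subseteq V(H)$, one can compute in polynomial time a \emph{signature}, so that graphs with the same signature are $B$-equivalent.
For each $B$ there are $(|B|+2)^{\Oh(|B|+1)}$ possible signatures.
\end{lemma}
\begin{proof}
Compute a rooted binary tree decomposition of $H$ of width at most $r$.
Mark the root and, for each vertex of $B$, one node whose bag contains it.
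Close the marked set under lowest common ancestors, and let $B^+$ be the union of the marked bags.
Then $|B^+|=\Oh(|B|+1)$.
The unmarked nodes form $\Oh(|B|+1)$ subtrees, each adjacent to at most two marked nodes.
The bags of each subtree induce a \emph{piece} of $H$, which has at most $2r+2$ vertices in $B^+$.
The pieces are disjoint outside $B^+$, and together with $H[B^+]$ they cover $H$.

The signature records $H[B^+]$, with the vertices of $B^+\setminus B$ renamed to $1,2,\ldots$.
For each piece, it also records the tuple of its vertices in $B^+$ and its type with respect to them.
Two graphs with the same signature can be transformed into each other by replacing one piece at a time by a piece of the same type, so they are $B$-equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $b=\Oh(t\,n^{1/t}\,w\log^3M)$ be the bound from Theorem~\ref{thm:cert}.
It is valid for all induced subgraphs of $G$.

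\medskip\noindent\textbf{The procedure.}
A call receives a nonempty set $C\subseteq V(G)$ and a consistent assignment $\tau$ on a set that is disjoint from $C$ and contains $N(C)$.
It returns a family of assignments $\alpha$ on $C$ for which $\tau\cup\alpha$ is consistent.
If $|C|=1$, it returns all of them.

Otherwise, it decodes every certificate of size at most $b$ for the instance induced on $C$.
It keeps the decodings $\zeta$ for which $\tau\cup\zeta$ is consistent and the assigned set $Z$ is a balanced separator of $G[C]$.
For each of them, let $C_1,\ldots,C_m$ be the components of $G[C]-Z$, and start with $\cA=\{\zeta\}$.
For $i=1,\ldots,m$, do the following.
\begin{enumerate}[({S}1)]
\item Extend each member of $\cA$ by each assignment returned by the call on $(C_i,\tau\cup\zeta)$.
\item For $\alpha\in\cA$, let $H_\alpha$ be the graph induced by the vertices with value $*$ in $\tau\cup\alpha$.
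Let $B$ be the set of vertices with value $*$ in $\tau\cup\zeta$.
Discard $\alpha$ if $\tw(H_\alpha)>r$.
Among the rest, keep one heaviest assignment for each signature of $(H_\alpha,B)$.
\end{enumerate}
The call returns the union of the final families $\cA$.

\begin{claim}\label{cl:repr}
For every solution $\sigma$ that extends $\tau$, the call returns an assignment $\alpha$ such that overwriting $\sigma$ by $\alpha$ on $C$ gives a solution of at least the same weight.
\end{claim}
\begin{claimproof}
We use induction on $|C|$; the case $|C|=1$ is trivial.
By Theorem~\ref{thm:cert}, some kept decoding $\zeta$ is a restriction of $\sigma$.
We show that after round $i$ for this $\zeta$, there is a solution that is at least as heavy as $\sigma$, agrees with $\sigma$ outside $C'=C_1\cup\dots\cup C_i$, and whose restriction $\alpha$ to $Z\cup C'$ belongs to $\cA$.

Step (S1) produces such a solution by the induction hypothesis.
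Suppose that (S2) discards $\alpha$ in favor of $\alpha'$.
All neighbors of $C'$ are assigned by $\tau\cup\zeta$, so replacing $\alpha$ by $\alpha'$ preserves consistency.
Let $H''$ be induced by the vertices outside $C'$ with value $*$.
The replacement turns the good graph $H_\alpha\cup H''$ into $H_{\alpha'}\cup H''$, which is good by Lemma~\ref{lem:signature}.
The weight does not decrease.
\end{claimproof}

We run the procedure on $V(G)$ and the empty assignment, and output a heaviest returned assignment that is a solution, if there is one.
This is correct by Claim~\ref{cl:repr}.

\medskip\noindent\textbf{Running time.}
The recursion has depth $\Oh(\log n)$, and each call tries $M^{\Oh(b)}$ certificates.
Each decoding gives the value $*$ to at most $b$ vertices, so always $|B|=\Oh(b\log n)$, and also $|B|\leq n$.
By Lemma~\ref{lem:signature}, all families have size $M^{\Oh(b\log n)}$.
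The total time is therefore $M^{\Oh(b\log n)}$.
\end{proof}

\subsection{The lower bound}

A \emph{nested model} of a graph $F$ in $G$ assigns a set $\Gamma(v)\subseteq V(F)$ to each $v\in V(G)$ so that:
\begin{enumerate}[({N}1)]
\item for each $i\in V(F)$, the set $\{v:i\in\Gamma(v)\}$ is nonempty and connected in $G$,
\item each edge of $F$ is contained in some $\Gamma(v)$, and
\item for each edge $uv$ of $G$, one of the sets $\Gamma(u),\Gamma(v)$ contains the other.
\end{enumerate}
Its \emph{load} is $\max_v|\Gamma(v)|$.

\begin{theorem}\label{thm:model}
There is a constant $c_0$ such that for all $d\geq1$ and $\ell,n\geq2$, every $n$-vertex graph $G$ with $\tw_d(G)\geq c_0\,d\,\ell^2\log^{12}n$ has a nested model of the $\ell\times\ell$ grid with load $\Oh(\log^5n)$.
\end{theorem}

We first deduce the lower bound from this theorem.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:model}]
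Suppose that $\cG$ is not narrow and that a quasipolynomial-time algorithm exists.
Let $c$ be large.
There are $G\in\cG$ with $n\geq2$ vertices and $d\geq1$ such that $\tw_d(G)>L^c$, where $L=d+\log n\geq2$.
Put $\ell=\lfloor L^{c/3}\rfloor$.
Theorem~\ref{thm:model} gives a nested model $\Gamma$ of the $\ell\times\ell$ grid in $G$.

Let $H$ be any graph on $\{1,\ldots,\ell\}$.
Its proper $3$-colorings correspond to labelings of the grid by ordered pairs of colors that obey the following rules.
Neighbors in a row agree on the first color, and neighbors in a column agree on the second.
The two colors at $(i,i)$ are equal, and the two colors at $(i,j)$ are distinct if $ij$ is an edge of $H$.

Let $\dom(v)$ be the set of labelings of $\Gamma(v)$ that obey all rules within $\Gamma(v)$.
Two values are compatible if they agree where both are defined.
By (N3), on each edge the value at one endpoint determines the value at the other, so (C1) holds.
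By (N1) and (N2), the instance has a solution if and only if $H$ is $3$-colorable.

Given $G$ and $\Gamma$, the instance can be computed from $H$ in time $2^{\Oh(\log^5n)}$.
Hard-wiring $G$ and $\Gamma$ and running the assumed algorithm, we obtain a circuit for $3$-colorability of $\ell$-vertex graphs.
Its size is at most $2^{L^a}$ for a constant $a$ independent of $c$, and thus at most $2^{\ell^{4a/c}}$.
As $c$ can be arbitrarily large and $\ell\geq\lfloor2^{c/3}\rfloor$, this contradicts (H).
\end{proof}

To prove Theorem~\ref{thm:model}, we first find a light flow and then sample the grid from it.

\begin{lemma}\label{lem:sparseflow}
Let $d,s\geq1$.
Every $d$-degenerate graph $G$ with $n\geq2$ vertices has a light flow of value $s$ or a balanced separator of size $\Oh(ds\log^2n)$.
\end{lemma}
\begin{proof}
Consider the instance on $G$ with domains $\{0,1\}$ in which only the pair $(1,1)$ is incompatible.
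Let $\sigma$ be identically $0$, and let $r=0$ and $\beta=d$.
Then $X$ and all sets $\Ex(v,a)$ are empty, so $B(v)=E(v)=0$.
Suppose that there is no light flow of value $s$, and apply Lemmas~\ref{lem:eq} and~\ref{lem:pad}.
Let $T=\sum_vy(v)/\pad(v)$.
By (P1) and (P2), it suffices to show that $|Z|=\Oh(T)$.

Put $q(u)=d\,f(u)\gamma(u)$.
Then $q(u)\leq1$ by (E2), and $\sum_uq(u)\leq T$.
At most $4T$ vertices $v\in Z$ satisfy $y(v)\geq x(v)$.
Every other $v\in Z$ has $x(v)>1/n$ and $d\,f(v)<1$, so $A(v)\geq30$ by (E2).
By (P3), it satisfies $\sum_{u\in N(v)}q(u)\geq5d$.

Orient $G$ with outdegrees at most $d$.
The inneighbors of such a vertex $v$ contribute at least $4d$ to the last sum.
Each vertex is an inneighbor of at most $d$ vertices, so there are at most $T/4$ such vertices $v$.
\end{proof}

\begin{lemma}\label{lem:nested}
There is a constant $c_1$ such that for all $\ell,n\geq2$, every $n$-vertex graph $G$ with a light flow of value $s\geq c_1\ell^2\log^{10}n$ has a nested model of the $\ell\times\ell$ grid with load $\Oh(\log^5n)$.
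\end{lemma}
\begin{proof}
Let $F$ be the grid, let $m\leq2\ell^2$ be its number of edges, and put $t=\lceil\log(4n)\rceil$ and $\Delta=160t^2$.
Sample $F$ from the flow, obtaining paths $P_e$ and their vertex set $S$.
The \emph{level} of a vertex $v$ is $\lfloor\log x(v)\rfloor$; there are at most $t$ levels.
Orient each edge of $G$ towards its endpoint of higher level, and break ties by a uniformly random order of $V(G)$, chosen independently of the paths.
All outneighbors of $v$ belong to $\Up(v)$.

For $v\in S$, let $\Gamma(v)$ consist of the endpoints of all edges $e$ such that $v$ can reach $P_e$ by a directed path in $G[S]$, possibly a trivial one.
For $v\notin S$, let $\Gamma(v)=\emptyset$.
Properties (N2) and (N3) are immediate.
Property (N1) holds because the paths $P_e$ with $i\in e$ have a connected union.
It remains to bound the load.

\begin{claim}\label{cl:depth}
With probability at least $1/2$, every directed path in $G[S]$ has fewer than $\Delta$ vertices.
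\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:sample}, with probability at least $3/4$ each level induces a subgraph of $G[S]$ of maximum degree at most $28t$.
Fix such an $S$, and let $j=160t$.
The expected number of directed $j$-vertex paths that stay in one level is at most $n(28t)^j/j!\leq n2^{-j}\leq1/4$.
Levels do not decrease along a directed path, so the claim follows.
\end{claimproof}

Fix a used vertex $v$.
For a set $J$ of edges of $F$, let $R(J)$ be the set of vertices reachable from $v$ by a directed path with at most $\Delta$ edges, all of whose vertices other than $v$ lie on paths $P_e$ with $e\in J$.
Let $R^+(J)=\bigcup_{u\in R(J)}\Up(u)$.

\begin{claim}\label{cl:reach}
We always have $|R(J)|\leq1+4(\Delta+1)t|J|$.
\end{claim}
\begin{claimproof}
A vertex of $R(J)$ of level $k$ is joined to $v$ by a path of length less than $(\Delta+1)2^{k+1}$.
So any two such vertices are joined by a path of length less than $4(\Delta+1)2^k$.
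Each of them has length at least $2^k$, so a shortest path contains at most $4(\Delta+1)$ of them.
Sum over all levels and all $e\in J$.
\end{claimproof}

We now explore from $v$, starting with $J_0=\emptyset$.
In round $i=1,\ldots,\Delta+1$, consider the edges $e$ of $F$ that are disjoint from all edges of $J_{i-1}$ and for which $P_e$ meets $R^+(J_{i-1})$.
Choose a maximal pairwise disjoint set of them, and call its members \emph{seeds}.
Let $J_i$ consist of all edges that intersect a new seed or an edge of $J_{i-1}$.

By maximality, $J_i$ contains every edge whose path meets $R^+(J_{i-1})$.
By induction, if $v\in S$ and $i\leq\Delta$, then $R(J_i)$ contains every vertex that $v$ reaches in $G[S]$ in at most $i$ steps.
So in the event of Claim~\ref{cl:depth}, we have $|\Gamma(v)|\leq2|J_{\Delta+1}|$.
As $F$ is a grid, each seed accounts for $\Oh(\Delta^2)=\Oh(t^4)$ edges of $J_{\Delta+1}$.

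\begin{claim}\label{cl:seeds}
The probability that there are at least $t$ seeds is at most $2^{-t}$.
\end{claim}
\begin{claimproof}
List the first $t$ seeds $e_1,\ldots,e_t$ together with their rounds $i_1\leq\dots\leq i_t$.
There are at most $(m(\Delta+1))^t$ possible lists; fix one.
It determines the sets $J^{(j)}=J_{i_j-1}$, which form a chain and have size $\Oh(t^5)$.
Moreover, $e_j$ is disjoint from all edges in $J^{(j)}\cup\{e_1,\ldots,e_{j-1}\}$.

Let $\mathcal E_j$ be the event that $P_{e_j}$ meets $R^+(J^{(j)})$.
The set $R^+(J^{(j)})$ and the events $\mathcal E_1,\ldots,\mathcal E_{j-1}$ depend only on the random order and on the paths of edges disjoint from $e_j$.
All vertices of $R(J^{(j)})$ are used.
So by (L1) and Claim~\ref{cl:reach}, the probability of $\mathcal E_j$ given the earlier events is $\Oh(t^8/s)$.
The union bound over all lists gives $(\Oh(mt^{10}/s))^t$, which is at most $2^{-t}$ if $c_1$ is large.
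\end{claimproof}

Since $n2^{-t}\leq1/4$, with positive probability the event of Claim~\ref{cl:depth} occurs and every used vertex has fewer than $t$ seeds.
Then the load is $\Oh(t^5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $s=c_1\ell^2\log^{10}n$, and let $G'$ be a $d$-degenerate induced subgraph of $G$ of treewidth $\tw_d(G)$.
Suppose that no induced subgraph of $G'$ with at least two vertices has a light flow of value $s$.
Then Lemma~\ref{lem:sparseflow} and Theorem~\ref{thm:dn} give $\tw(G')=\Oh(ds\log^2n)$, which is false if $c_0$ is large.
So Lemma~\ref{lem:nested} applies to some induced subgraph.
We extend the resulting model to $G$ by empty sets.
\end{proof}

\section{Tame classes}

\subsection{Tame classes are narrow}

Theorem~\ref{thm:tame} follows from Theorem~\ref{thm:main} and the next statement, since in a quasitame class we may take $k=\log^{\Oh(1)}n$.
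For tame classes, the resulting running time is $M^{\Oh(\log^{12}M)}$.

\begin{theorem}\label{thm:sparsetame}
Let $d,k\geq1$ be integers.
If $G$ is a $d$-degenerate graph with $n\geq2$ vertices and $\mu(G)<2^k$, then $\tw(G)=\Oh(d^3k^3\log n)$.
\end{theorem}

The proof is a version for sparse graphs of two known arguments: the halving step of~\cite{Rz26} and the non-crossing argument of~\cite{GL23}.

\begin{lemma}\label{lem:twosets}
Let $G$ be $d$-degenerate with $\mu(G)<2^k$.
Let $A,B$ be nonempty connected vertex sets at distance at least $3$, and let $m=|V(G)\setminus(A\cup B)|$.
Then $A$ can be separated from $B$ by deleting at most $20dk\lceil\log(m+1)\rceil$ vertices outside $A\cup B$.
\end{lemma}
\begin{proof}
There is no induced matching of $k$ edges between $N(A)$ and $N(B)$.
Otherwise, in the subgraph induced by $A$, $B$, and the matching, each of the $2^k$ choices of one endpoint per edge would be a minimal separator.
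The endpoints of a matching with $j$ edges induce at most $2dj$ edges, so by Turán's theorem it contains an induced matching with at least $j/(4d+1)$ edges.
Hence a maximal matching between $N(A)$ and $N(B)$ has at most $10dk$ endpoints.
Deleting them raises the distance between $A$ and $B$ to at least $4$.
Doing the same for $A$ and $N[B]$ in the remaining graph raises it to at least $5$.
Call the resulting graph $G'$.

We finish by induction on $m$, where the case $m=0$ is trivial.
Let $Q$ be the set of vertices within distance $2$ of $B$ in $G'$, and let $C$ be the component of $G'-Q$ that contains $A$.
If $|C\setminus A|\leq m/2$, separate $A$ from $Q$ in $G'[C\cup Q]$.
Otherwise, separate $C$ from $B$ in $G'$.
In both cases the two sets are connected and at distance at least $3$, at most $m/2$ vertices lie outside them, and the separator also separates $A$ from $B$ in $G'$.
\end{proof}

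\begin{proof}[Proof of Theorem~\ref{thm:sparsetame}]
The assumptions pass to induced subgraphs.
So by Theorem~\ref{thm:dn}, it suffices to find a balanced separator of size $\Oh(d^3k^3\log n)$.
Let $m=2d(4kd+1)$.
For $i=1,\ldots,m$, let $D_i$ be given by Lemma~\ref{lem:dominated} for $G-(D_1\cup\dots\cup D_{i-1})$, and let $U=\bigcup_iD_i$.
The graph $G[U]$ has at most $2kdm$ edges.
By Turán's theorem, there is a set $I$ of $2d$ indices such that no edge joins $D_i$ and $D_j$ for distinct $i,j\in I$.

Let $U'$ be the set of vertices outside $U$ with at least $2d$ neighbors in $U$.
Counting edges gives $|U'|\leq|U|$.
For all distinct $i,j\in I$ and all $u\in D_i$ and $v\in D_j$, use Lemma~\ref{lem:twosets} to separate $u$ from $v$ in $G-(N(u)\cap N(v))$.
Let $Z$ be the union of $U$, $U'$, and these separators.
Then $|Z|=\Oh(d^3k^3\log n)$.

Suppose that a component $C$ of $G-Z$ has more than $n/2$ vertices.
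Then $C$ meets every $N(D_i)$.
For $a\in C$, let $I(a)=\{i\in I:a\in N(D_i)\}$, and choose $a$ with $|I(a)|$ maximum.
As $a\notin U'$, there is $j\in I\setminus I(a)$.
Take a shortest path in $C$ from $a$ to $N(D_j)$.
Let $b$ be its last vertex, and let $v\in D_j$ be adjacent to $b$.

For $i\in I(a)$, let $u\in D_i$ be adjacent to $a$.
The path avoids the separator chosen for $u$ and $v$, so it contains a common neighbor of $u$ and $v$, which can only be $b$.
Hence $I(b)\supseteq I(a)\cup\{j\}$, a contradiction.
\end{proof}

\subsection{No polynomial-time algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:notpoly}]
We reduce from \textsc{Multicolored Clique}, which is $\mathsf{W[1]}$-hard~\cite{FHRV09}.
Its input is a graph with parts $V_1,\ldots,V_k$, and we look for a clique with one vertex in each part.
We may assume that every two parts are joined by an edge.
Encode the vertices of each part by distinct words in $\{1,2\}^q$, where $q\geq1$ is logarithmic in the input size.

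\medskip\noindent\textbf{The construction.}
For each $i$, create an independent set $W_i$ of $q$ vertices with lists $\{1,2\}$, whose coloring spells a word.
For each pair $i<j$, let $e_1,\ldots,e_m$ be the edges between $V_i$ and $V_j$.
Create a tree $T_{ij}$ that consists of a path $z_1\ldots z_m$, called its \emph{spine}, and a pendant vertex $u_a$ attached to each $z_a$.
Join every $u_a$ to all of $W_i\cup W_j$, and give it the list $\{1,3\}$.
The spine vertices have full lists, except that we remove $1$ from the list of $z_1$ and $3$ from the list of $z_m$.
The forbidden pairs are:
\begin{itemize}
\item $(3,1),(2,2),(1,3)$ on each edge $z_az_{a+1}$,
\item $(2,3),(1,1),(3,2)$ on each edge $z_au_a$, and
\item $(1,3-c),(2,c),(3,3)$ on each edge $u_aw$, where $c$ is the letter that the endpoints of $e_a$ prescribe for $w\in W_i\cup W_j$.
\end{itemize}

In a valid coloring some $z_a$ has color $2$, as otherwise the spine would contain the pair $(3,1)$.
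Then $u_a$ has color $1$, so $W_i$ and $W_j$ spell the endpoints of $e_a$.
Thus a valid coloring gives a clique.
Conversely, given a clique, let the sets $W_i$ spell its vertices.
If it uses the edge $e_a$, color $z_a$ with $2$, the earlier spine vertices with $3$, and the later ones with $1$.
Color $u_a$ with $1$ and the other pendant vertices with $3$.
This coloring is valid.

\medskip\noindent\textbf{Counting minimal separators.}
Let $n_0$ be the number of vertices constructed.
Consider a minimal separator $S=N(A)=N(B)$.
There are at most $n_0^2$ of them for which $A$ or $B$ lies inside a spine, so assume that this is not the case.
The vertices of $W_i$ have equal neighborhoods, so $S$ contains all or none of them.
Now consider $T=T_{ij}$ and $W=W_i\cup W_j$.
If one of $A,B$ meets $W$, then the other contains no pendant vertex of $T$, and hence misses $T$.
This leaves three cases.
\begin{itemize}
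\item If both $A$ and $B$ meet $W$, then $S\cap T$ is the set of pendant vertices.
\item If exactly one of them meets $W$, then $S\cap T=\emptyset$.
\item If neither meets $W$ and $S\cap T\neq\emptyset$, then both lie in the tree $T$. So $S\cap T$ is a single vertex, and $S$ meets no other tree.
\end{itemize}
Altogether there are $2^{\Oh(k^2)}n_0^2$ minimal separators.
Isolated vertices create no new minimal separator, except possibly the empty one.
After adding $2^{\Oh(k^2)}n_0^2$ isolated vertices with full lists, the graph has at most as many minimal separators as vertices.
A polynomial-time algorithm for such graphs would make \textsc{Multicolored Clique} fixed-parameter tractable.
\end{proof}

\section{Conclusion}

Under (H), the treewidth of sparse induced subgraphs decides whether our common generalization of \lcol and \tMWIS is solvable in quasipolynomial time.
The question from~\cite{Rz26} whether \lcol itself is polynomial on all tame classes remains open.
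By Theorem~\ref{thm:notpoly}, unless $\mathsf{FPT}=\mathsf{W[1]}$, such an algorithm cannot extend to correspondence coloring.
A positive answer to the following question would settle the case of bounded degeneracy.

\begin{question}
For fixed $d$, does every $d$-degenerate graph $G$ have treewidth $\Oh(\log(\mu(G)+2))$?
\end{question}

Our lower bound for classes that are not narrow uses domains of quasipolynomial size.
It does not carry over to every special case: bipartite graphs are not narrow, and yet \MWIS is easy on them.
It would be interesting to know whether two values are enough when the constraints can be chosen freely.

\begin{question}
Assume (H). Is there a hereditary class of primal graphs that is not narrow, but on which weighted \textsc{2-SAT} can be solved in quasipolynomial time?
\end{question}

\end{document}
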